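# When Do Informal Elections Aggregate Information?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many privately informed senders advise a receiver who cannot commit, and the two sides prefer different policies in one of three states. Chen (2025) shows that, with binary signals, no sequence of symmetric equilibria aggregates information. We determine when aggregation is possible for general signals with monotone likelihood ratios, allowing arbitrary message spaces and sender strategies. Apart from two boundary cases, it is possible if and only if one of two explicit conditions holds, one for each tail of the signal distribution. The outcome then approaches either the senders' or the receiver's first best, and never a compromise. With bounded likelihood ratios, the error probability in every equilibrium is at least of the order of a fixed power of the probability of disagreement. This impossibility result does not extend to more states: for an open set of models with four states and three signals, symmetric equilibria asymptotically reveal the state.

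## 1 Introduction

Polls, petitions and advisory votes collect dispersed information for a decision-maker who remains free to ignore it. Binding elections aggregate such information well (Feddersen and Pesendorfer, 1997). Nonbinding ones can do so when everyone would agree under full information and the remaining conflict is small (Levit and Malenko, 2011; Battaglini, 2017).

Chen (2025) adds a *disagreement state*, in which the receiver wants a proposal adopted and the senders do not. The main result there (Theorem 3) is that the receiver's error probability then stays bounded away from zero, however many senders there are. It is proved for binary signals, binary messages and symmetric equilibria. It is extended to finite signal and message sets for equilibria that are both symmetric and monotone. Extensions to asymmetric play are announced without full proofs.

This paper asks when the conclusion holds without these restrictions. Our main result, Theorem 1, shows that information can be aggregated in exactly two ways, up to boundary cases.

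- Good news can be arbitrarily strong, and the receiver accepts the status quo when she knows only that the state is not high. The senders then obtain their first best.
- Bad news can be arbitrarily strong, and its tail is heavy enough relative to the conflict. The receiver then obtains her first best.

A disagreement state alone therefore does not prevent aggregation. With normal signals, for example, information is aggregated whenever that state is not too likely.

Neither route is open when likelihood ratios are bounded. Theorem 2 then extends Chen's bound to asymmetric and non-monotone strategies and makes it quantitative. We also remove the symmetry assumption in Chen's original game, where the receiver sees only a tally (Proposition 2).

One might conjecture that bounded likelihood ratios preclude aggregation for any finite number of ordered states. Theorem 3 disproves this with four states and three signals.

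The impossibility proofs for Theorems 1 and 2 have two ingredients. First, with three states, the incentive constraints force every equilibrium to be monotone. Second, we move the signal distribution continuously from the disagreement state to the high state and derive a differential inequality for the probability of the status quo. This replaces Chen's large-deviations argument, which relies on identically distributed messages.

The model, the definition of aggregation, and the insight that a pivotal sender discounts the high state are due to Chen (2025). The term *informal election* comes from Ekmekci and Lauermann (2024). The role of unbounded likelihood ratios is familiar from social learning (Smith and Sørensen, 2000) and from binding unanimity voting (Duggan and Martinelli, 2001), and our constructions for Theorem 1 adapt the latter idea. Without a disagreement state, Wong, Yang and Zhao (2024) tie aggregation by an advisory committee to the existence of unanimity equilibria, which is the form our second route takes. Expressing the derivative of a monotone event's probability as a sum of influences goes back to Margulis (1974) and Russo (1981). The four-state construction balances two opposing pivotal events, a device used under commitment by Chen (2025) and Best et al. (2025).

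## 2 Model

### 2.1 Model Setting

A receiver (she) chooses between a proposal and the status quo after hearing from $N$ senders (each he). The status quo pays zero. In state $\theta\in\{L,M,H\}$, the proposal pays $U_R(\theta)$ to the receiver and $U_S(\theta)$ to each sender. Both payoffs are negative in $L$ and positive in $H$, while $U_S(M)<0<U_R(M)$. The prior $q$ has full support. Write
$$r_\theta=q_\theta|U_R(\theta)|,\qquad w_\theta=q_\theta|U_S(\theta)|.$$
These six positive numbers are unrestricted.

Signals are conditionally i.i.d. and satisfy the monotone likelihood ratio property (MLRP). No signal rules out a state, and the three signal distributions are distinct. We replace each signal by its quantile in state $M$, randomizing at atoms. Thus $s_i\in(0,1)$ has density
$$\ell(s)\text{ in }L,\qquad 1\text{ in }M,\qquad h(s)\text{ in }H,$$
where $\ell$ is nonincreasing, $h$ is nondecreasing, and both are positive and nonconstant. Finite signal spaces correspond to step functions.

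Let $F_L,F_H$ be the distribution functions, and define
$$h_0=\inf h\in[0,1),\qquad \kappa=\liminf_{s\downarrow0}\frac{s\,\ell(s)}{F_L(s)}\in[0,1].$$
The index $\kappa$ compares the evidence for $L$ in a signal equal to $s$ with the evidence in a signal known only to be below $s$. It is small when bad news is heavy-tailed.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(\ell,h)$ and may change from line to line. The functions $F_L(t)-t$ and $t-F_H(t)$ are concave, vanish at $0$ and $1$, and are positive in between. Hence
$$F_L(t)-t\ge ct(1-t),\qquad t-F_H(t)\ge ct(1-t),\tag{1}$$
and consequently
$$F_L(t)-t\ge cF_L(t)\ \ (t\le\tfrac12),\qquad t-F_H(t)\ge c\,(1-F_H(t))\ \ (t\ge\tfrac13).\tag{2}$$

### 2.2 Strategy and Equilibrium

The senders simultaneously choose messages, possibly at random, from arbitrary standard Borel spaces with at least two elements. The receiver sees the whole message profile.

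An *equilibrium* is a Bayes–Nash equilibrium in which the receiver's possibly random decision depends on the messages only through her posterior. This restricts only how she breaks ties, and it includes Chen's convention of breaking them for the proposal. Under symmetric strategies the tally is a sufficient statistic, so Chen's symmetric equilibria are equilibria in our sense.

**Definition 1** (Chen, 2025). The *error* of an equilibrium is $\mathbb P(\text{proposal}\mid L)+\mathbb P(\text{status quo}\mid H)$. A sequence of equilibria with $N\to\infty$ *aggregates information* if its error tends to zero.

## 3 Characterization of Equilibria

### 3.1 Every Equilibrium Is Monotone

**Lemma 1.** *The outcome of any equilibrium is generated by partitions of $(0,1)$ into intervals (possibly points), one for each sender, and a status-quo probability $\psi(s_1,\dots,s_N)$ that is nonincreasing and constant on products of cells. These have the following properties.*

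*Let $\lambda_i(s)$ and $\eta_i(s)$ be the averages of $\ell$ and $h$ over sender $i$'s cell containing $s$, and let $g^i_\theta(s)=\mathbb E_\theta[\psi\mid s_i=s]$. Almost surely,*
$$\psi>0\ \Longrightarrow\ r_L\prod_i\lambda_i(s_i)\ge r_M.\tag{3}$$
*For all $s<s'$ outside a null set, the differences $D_\theta=g^i_\theta(s)-g^i_\theta(s')\ge0$ satisfy*
$$w_Hh(s')D_H\ge w_MD_M+w_L\ell(s')D_L,\tag{4}$$
$$r_L\lambda_i(s)D_L\ge r_MD_M+r_H\eta_i(s)D_H.\tag{5}$$

*Proof.* Attach to each message its likelihood ratios $v=(x,y)$, the conditional mean of $(\ell,h)$ in state $M$ given that message. The posterior is determined by the coordinatewise product of these pairs, so the status quo has probability $\Psi(v_1\cdots v_N)$ for some function $\Psi$. We may take $\Psi(x,y)$ to be $1$ wherever $r_Lx>r_M+r_Hy$ and $0$ wherever the reverse strict inequality holds. Then $\Psi$ is nondecreasing in $x$ and nonincreasing in $y$.

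Fix a sender. Let $V=(X,Y)$ be the product of the others' pairs, and let $G_\theta(v)=\mathbb E_\theta\Psi(vV)$. Outside a null set of signal–message pairs $(s,v)$, the vector $G(v)$ maximizes $w_L\ell(s)G_L+w_MG_M-w_Hh(s)G_H$ over the support of the law of $G$. For two such pairs $(s,v)$ and $(s',v')$, put $D=G(v)-G(v')$. Then
$$w_L\ell(s)D_L+w_MD_M-w_Hh(s)D_H\ \ge0\ge\ w_L\ell(s')D_L+w_MD_M-w_Hh(s')D_H,\tag{6}$$
$$r_LxD_L-r_MD_M-r_HyD_H\ \ge0\ge\ r_Lx'D_L-r_MD_M-r_Hy'D_H.\tag{7}$$
The left inequality in (7) is the state-$M$ expectation of
$$[\Psi(vV)-\Psi(v'V)]\,(r_LxX-r_M-r_HyY)\ge0,$$
and the right one is symmetric.

*Either $D=0$ or $D_LD_H>0$.* Suppose $D_L\ge0\ge D_H$. The right inequality in (6) gives $D_M\le0$, and the right inequality in (7) gives $D_M\ge0$. Either one then forces $D=0$. The case $D_L\le0\le D_H$ is symmetric.

*If $D=0$, then $\Psi(vV)=\Psi(v'V)$ almost surely.* Here (7) holds with equality, so the two decisions can differ only where the receiver is indifferent after both messages. For $v\ne v'$, the two indifference conditions are distinct lines in $(X,Y)$ and share at most one point. Since $D_M=0$, either that point has probability zero or the decisions agree there.

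*If $D_L,D_H>0$, then $\ell(s)\ge\ell(s')$ and $h(s)\le h(s')$.* Subtracting in (6) gives
$$w_LD_L[\ell(s)-\ell(s')]+w_HD_H[h(s')-h(s)]\ge0,$$
and by MLRP the two brackets cannot have opposite signs.

Call $-G_H(v)$ the *class* of the message. We have shown that the class is comonotone with $(-\ell,h)$. We may therefore replace it by its quantile function evaluated at the signal. This preserves the joint law of $(\ell,h,\text{class})$ in every state, and it makes the classes intervals.

Redrawing messages within their classes, one sender at a time, almost surely leaves the decision unchanged. So the decision equals its conditional mean $\psi$ given the classes. A message in a higher class has weakly smaller $x$ and weakly larger $y$, so $\psi$ is nonincreasing. Finally, (4) is the right inequality in (6), while (3) and (5) follow by averaging the receiver's inequalities over classes. ∎

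From now on we discard the null sets in Lemma 1.

### 3.2 The Amount of Communication

Fix a signal $s_0\in(\frac13,\frac12)$. Call the cell containing $s_0$ the sender's *default cell*, and let $a_i\le b_i$ be its endpoints. Define
$$u_i=F_L(a_i)+1-F_H(b_i),\qquad W=\sum_iu_i.$$
In every state, $W$ bounds the expected number of senders outside their default cells.

**Lemma 2.** *In every equilibrium:*

1. *the error is at least $e^{-CW}$;*
2. *$\int\lambda_ih\le1-cu_i$ for each $i$;*
3. *if $h$ is bounded, then $\mathbb P_M(\psi>0)\le\sqrt{r_L/r_M}\,e^{-cW}$.*

The next quantity measures how much one very unfavorable message can raise the probability of the status quo in state $M$. For $A\ge3$, define the *sway*
$$\beta(A)=\sup\left\{\frac{g^i_M(s)}{\mathbb E_M\psi}\ :\ i\le N,\ \lambda_i(s)>e^{A-1}\right\},\qquad \sup\emptyset=0.$$
We assume $\mathbb E_M\psi>0$, since otherwise the error equals one.

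**Proposition 1.** *In every equilibrium with $W\ge C\log(r_L/r_M)$, and for every $A\ge3$,*
$$\mathbb P_M(\psi=0)\le C\,\frac{w_H}{w_M}\,(1+W)\left(e^{-cW/A}+\beta(A)\,e^{-A}\right).$$

The intuition is as follows. When there is much communication and no message has great sway, the status quo is far rarer in $H$ than in $M$. Only the prospect of $H$ deters a sender from pushing for the status quo, so the senders must have almost no influence in $M$. The decision in $M$ is then almost constant. The proofs of both results are in the appendix.

## 4 Information Aggregation

### 4.1 Conditions for Aggregation

Consider the following conditions:
$$h\text{ is unbounded}\quad\text{and}\quad r_M<r_L;\tag{S}$$
$$\ell\text{ is unbounded}\quad\text{and}\quad\frac{w_Hh_0-w_M}{w_L}>\kappa\,\frac{r_Hh_0+r_M}{r_L}.\tag{R}$$
The *weak form* of each condition allows equality in its inequality.

**Theorem 1.**

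1. *Under (S), some sequence of equilibria aggregates information with $\mathbb P(\text{proposal}\mid M)\to0$. Under (R), some sequence does so with $\mathbb P(\text{proposal}\mid M)\to1$.*
2. *Along any sequence of equilibria that aggregates information, every limit point of $\mathbb P(\text{proposal}\mid M)$ is $0$ or $1$. The limit point $0$ requires the weak form of (S), and the limit point $1$ requires the weak form of (R).*

*In particular, outside the two equality cases, information can be aggregated if and only if (S) or (R) holds.*

Under (S), senders approve only after signals that are rare in both $L$ and $M$. The receiver cannot tell these two states apart, and $r_M<r_L$ makes her accept the status quo. Under (R), senders reject only after signals that are rare in both $M$ and $H$, and a single rejection blocks the proposal. A small $\kappa$ makes the typical rejection much more damning than the marginal one, which persuades the receiver to honor it.

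For normal signals with a common variance, $h$ is unbounded and $h_0=0$. Aggregation is thus possible if $r_M<r_L$ and impossible if $r_M>r_L$, whatever the senders' payoffs. For $\ell(s)=\kappa s^{\kappa-1}$ and $h(s)=\frac12+s$, condition (S) fails, while (R) holds if $w_H>2w_M$ and $\kappa>0$ is small.

Part 1 and the following lemma are proved in the appendix.

**Lemma 3.** *If the inequality in (R) is strictly reversed, then $\beta(A)$ is bounded uniformly over $A$, $N$ and all equilibria.*

*Proof of Theorem 1, part 2.* Pass to a subsequence along which $\mathbb P(\text{proposal}\mid M)\to p$. By Lemma 2(1), $W\to\infty$.

Suppose first that $\beta(\sqrt W)$ is bounded. Proposition 1 with $A=\sqrt W$ gives $\mathbb P_M(\psi=0)\to0$. By Lemma 2(3), $h$ must be unbounded. The likelihood ratio of $L$ to $M$ for the cell profile is $\prod_i\lambda_i$, so (3) gives
$$r_M\,\mathbb P_M(\psi>0)\le r_L,\qquad \mathbb E_M[1-\psi]\le\mathbb P_M(\psi=0)+\frac{r_L}{r_M}\,\mathbb E_L[1-\psi]\to0.$$
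Hence $p=0$ and the weak form of (S) holds.

Suppose instead that $\beta(\sqrt W)$ is unbounded. Since $\beta\le1/\mathbb E_M\psi$, we have $p=1$. Moreover, $\ell$ is unbounded, because otherwise $\beta(\sqrt W)$ would eventually be zero. By Lemma 3, the weak form of (R) holds. ∎

### 4.2 Bounded Likelihood Ratios

**Theorem 2.** *Suppose $\ell$ and $h$ are bounded, and let $\varepsilon=\min\{1,\,w_M/w_H,\,r_M/r_L\}$. For every $N$ and every equilibrium,*
$$\mathbb P(\text{proposal}\mid L)+\mathbb P(\text{status quo}\mid H)\ge c\,\varepsilon^{C},$$
*where $c,C>0$ depend only on the signal distributions.*

*Proof.* Fix $A\ge3$ with $e^{A-1}\ge\sup\ell$, so that $\beta(A)=0$. If $W\ge C\log(1/\varepsilon)$, then Proposition 1 and Lemma 2(3) give
$$1=\mathbb P_M(\psi=0)+\mathbb P_M(\psi>0)\le C\varepsilon^{-1}(1+W)e^{-cW}.$$
So in all cases $W\le C(1+\log(1/\varepsilon))$. Now apply Lemma 2(1). ∎

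A power law is the best general form of this bound. Take binary signals that are good with probabilities $\rho_L<\rho_M<\rho_H$, where $\rho_L=1-\rho_H$, and let $w_L=w_H$ and $r_L=r_H$. Let $2k+1$ senders report truthfully to a receiver who follows the majority. Pivotal probabilities are proportional to $[\rho_\theta(1-\rho_\theta)]^k$, so this is an equilibrium whenever
$$\max\{w_M/w_H,\ r_M/r_L\}\le(\rho_H-\rho_L)(4\rho_L\rho_H)^k.$$
Its error is at most $2(4\rho_L\rho_H)^k$. For the largest admissible $k$, this is $O(q_M)$ as $q_M\to0$.

Under asymmetric strategies, a receiver who sees only the tally knows less than one who sees the profile. That case needs a separate argument, given in the appendix.

**Proposition 2.** *Suppose signals and messages are binary and the receiver sees only the tally. Then the error is bounded away from zero over all $N$ and all Bayes–Nash equilibria, with no restriction on symmetry, monotonicity or tie-breaking.*

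## 5 Beyond Three States

Now let the states be $L_1<L_2<M<H$. Everyone prefers the status quo in $L_1$ and $L_2$, and preferences in $M$ and $H$ are as before.

**Theorem 3.** *There is a nonempty open set of priors, payoffs and three-signal distributions, all with full support and strict MLRP, on which the following holds. For all large $N$ there is a symmetric equilibrium with two messages, and along these equilibria the tally identifies the state with probability tending to one.*

In these equilibria a sender reports, roughly, whether his signal is moderate or extreme. This reorders the states along the tally axis as $L_1,H,L_2,M$. The disagreement state ends up far from the others, so a pivotal sender disregards it. Thus the three-state assumption in Lemma 1 and Theorem 2 cannot be dropped.

## 6 Concluding Remarks

With three states, the effect of disagreement on aggregation is decided by the tails of the signal distribution. When cheap talk does aggregate information, it selects one side's first best. By contrast, Chen's mediator can implement compromises in the disagreement state.

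We have not settled the equality cases of (S) and (R), or the best exponent in Theorem 2. Outside the binary setting of Proposition 2, we also do not cover asymmetric play with anonymous messages, or tie-breaking that depends on more than the posterior.

## References

Battaglini, M. (2017). Public protests and policy making. *Quarterly Journal of Economics* 132, 485–549.

Best, J., D. Quigley, M. Saeedi and A. Shourideh (2025). Divide and confer: Aggregating information without verification. arXiv:2507.17609.

Chen, K. (2025). Communication as voting. arXiv:2505.14639.

Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. *Annals of Mathematical Statistics* 35, 1317–1321.

Duggan, J. and C. Martinelli (2001). A Bayesian model of voting in juries. *Games and Economic Behavior* 37, 259–294.

Ekmekci, M. and S. Lauermann (2024). Information aggregation in large protests: A continuum model. Working paper.

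Feddersen, T. and W. Pesendorfer (1997). Voting behavior and information aggregation in elections with private information. *Econometrica* 65, 1029–1058.

Levit, D. and N. Malenko (2011). Nonbinding voting for shareholder proposals. *Journal of Finance* 66, 1579–1614.

Margulis, G. A. (1974). Probabilistic characteristics of graphs with large connectivity. *Problemy Peredachi Informatsii* 10(2), 101–108.

Pitman, J. (1997). Probabilistic bounds on the coefficients of polynomials with only real zeros. *Journal of Combinatorial Theory, Series A* 77, 279–303.

Russo, L. (1981). On the critical percolation probabilities. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 56, 229–237.

Smith, L. and P. Sørensen (2000). Pathological outcomes of observational learning. *Econometrica* 68, 371–398.

Wong, T.-N., L. L. Yang and X. Zhao (2024). Voting to persuade. *Games and Economic Behavior* 145, 208–216.

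## Appendix: Omitted Proofs

### A.1 Proof of Lemma 2

*Part 1.* The *overlap* of two laws is one minus their total variation distance. The error is at least the overlap of the laws of the cell profile in $L$ and $H$, which is at least the product of the individual overlaps. The default cell has probability at least $1-u_i$ in both states. So sender $i$'s overlap is at least
$$\max\Big\{1-u_i,\ \int\min(\ell,h)\Big\}\ge e^{-Cu_i}.$$

*Part 2.* Let $t\in\{a_i,b_i\}\cap(0,1)$, so that $\int_0^t\lambda_i=F_L(t)$. Since $\lambda_i$ and $h$ are oppositely ordered, Chebyshev's integral inequality on $(0,t)$ and on $(t,1)$ gives
$$\int\lambda_ih\le\frac{F_LF_H}{t}+\frac{(1-F_L)(1-F_H)}{1-t}=1-\frac{(F_L-t)(t-F_H)}{t(1-t)}.$$
By (1) and (2), the last fraction is at least $cF_L(a_i)$ at $t=a_i$, and at least $c(1-F_H(b_i))$ at $t=b_i$. Take the larger of the two.

*Part 3.* For the same values of $t$, Jensen's inequality gives
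$$\int\sqrt{\lambda_i}\le1-\tfrac12\big(\sqrt{F_L}-\sqrt t\big)^2-\tfrac12\big(\sqrt{1-t}-\sqrt{1-F_L}\big)^2.$$
At $t=a_i$, the first square is at least $cF_L(a_i)$ by (2). At $t=b_i$, the second is at least $c(1-b_i)$ by (1), and $1-b_i\ge(1-F_H(b_i))/\sup h$. Hence $\mathbb E_M\prod_i\sqrt{\lambda_i}\le e^{-cW}$. The claim follows from (3) and Markov's inequality. ∎

### A.2 Proof of Proposition 1

For $\tau\in[0,1]$, let $\mathbb E_\tau$ refer to i.i.d. signals with density $1-\tau+\tau h$. Thus $\tau=0$ is state $M$ and $\tau=1$ is state $H$. Put
$$f(\tau)=\mathbb E_\tau\psi,\qquad g^i_\tau(s)=\mathbb E_\tau[\psi\mid s_i=s].$$
Signals increase stochastically with $\tau$, so $f$ and $g^i_\tau(s)$ are nonincreasing in $\tau$. The function $f$ is a polynomial, with $-f'(\tau)=\sum_i\int(1-h)g^i_\tau$.

**Step 1: Influence is controlled by the derivative.** We claim that
$$J(\tau):=\sum_i\int|g^i_\tau(s)-g^i_\tau(s_0)|\,(1+h(s))\,ds\le-Cf'(\tau).\tag{8}$$
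By decomposing $g^i_\tau$ into level sets, it suffices to check each summand for the indicator of an initial interval with endpoint $t$. Its contribution to $-f'$ is $t-F_H(t)$. If the interval omits $s_0$, then $t\le\frac12$ and its contribution to $J$ is at most $2t$. If it contains $s_0$, then $t\ge\frac13$ and its contribution is at most $2(1-F_H(t))$. So (8) follows from (1) and (2).

**Step 2: The status quo becomes rare.** For every $\lambda>0$,
$$\log\lambda\le\min(\lambda,A)-1+e^{-A}\lambda\,\mathbf 1\{\lambda>e^{A-1}\}.$$
This follows from $\log z\le z-1$, applied to $z=\lambda$ and to $z=\lambda e^{-A}$. Put $\varphi_i=\min(\lambda_i,A)-1$. By (3),
$$-\log(r_L/r_M)\,f(\tau)\le\sum_i\mathbb E_\tau[\varphi_i\,g^i_\tau]+e^{-A}\sum_i\mathbb E_\tau\big[\lambda_i\mathbf 1\{\lambda_i>e^{A-1}\}\,g^i_\tau\big].$$

Consider the first sum. Lemma 2(2) gives $\mathbb E_\tau\varphi_i\le\tau(\int\lambda_ih-1)\le-c\tau u_i$. The range of $\varphi_i$ has length at most $A$, so
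$$\operatorname{Cov}_\tau(\varphi_i,g^i_\tau)\le A\,\mathbb E_\tau|g^i_\tau-g^i_\tau(s_0)|.$$
The first sum is therefore at most $-c\tau Wf(\tau)+AJ(\tau)$.

Consider the second sum. We have $\lambda_i(s_0)\le1/s_0<e^{A-1}$, so the set $\{\lambda_i>e^{A-1}\}$ lies below the default cell. On this set, $g^i_\tau\le g^i_0\le\beta(A)f(0)$. By stochastic dominance,
$$\mathbb E_\tau\big[\lambda_i\mathbf 1\{\lambda_i>e^{A-1}\}\big]\le\int_0^{a_i}\lambda_i\le u_i.$$
The second sum is therefore at most $\beta(A)f(0)W$.

Using (8) and the lower bound on $W$, we obtain for $\tau\in[\frac14,\frac12]$
$$CA\,f'(\tau)\le-cWf(\tau)+\beta(A)e^{-A}Wf(0).$$
Integrating this inequality and using $f(\frac14)\le f(0)$ gives
$$f(\tfrac12)\le\big(e^{-cW/A}+C\beta(A)e^{-A}\big)f(0).\tag{9}$$

**Step 3: Senders have little influence in $M$.** Let $Q=\sum_i\int|g^i_0(s)-g^i_0(s_0)|\,ds$. The integrand vanishes on the default cell. Elsewhere, (4) and $g^i_1\le g^i_\tau$ give, for every $\tau$,
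$$|g^i_0(s)-g^i_0(s_0)|\le\frac{w_H}{w_M}\,h(\max\{s,s_0\})\;g^i_\tau(\min\{s,s_0\}).$$
Since $h(s_0)\le2$, it follows that
$$Q\le\frac{w_H}{w_M}\Big(2J(\tau)+\sum_i\big[2a_i+1-F_H(b_i)\big]\,g^i_\tau(s_0)\Big).$$
Now $a_i\le F_L(a_i)$, and monotonicity gives $g^i_\tau(s_0)\le f(\tau)/F_H(\frac13)$. Hence $Q\le C(w_H/w_M)\,(Wf(\tau)-f'(\tau))$. Averaging over $\tau\in[\frac12,1]$ yields
$$Q\le C\,\frac{w_H}{w_M}\,(1+W)\,f(\tfrac12).\tag{10}$$

**Step 4: The decision in $M$ is almost constant.** Replace the signals by independent copies $s_i'$, one at a time. Since $\psi$ is monotone, the sign of each change depends only on $(s_i,s_i')$. Therefore
$$f(0)\,\mathbb P_M(\psi=0)\le\mathbb E_M|\psi-f(0)|\le\sum_i\mathbb E_M|g^i_0(s_i)-g^i_0(s_i')|\le2Q.$$
Combining this with (9) and (10) proves the proposition. ∎

### A.3 Proof of Lemma 3

Choose $\kappa'\in[0,\kappa]$, with $\kappa'<\kappa$ unless $\kappa=0$, and choose $t_0>0$ and $\zeta>1$, such that
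$$\frac{w_Hh(t_0)-w_M}{w_L}<\kappa'\,\frac{r_Hh_0+r_M}{r_L},\qquad\frac{t\,\ell(t)}{F_L(t)}\ge\zeta\kappa'\quad\text{for all }t\le t_0.$$
Let $s<s'\le\min(t_0,\zeta s)$. The average of $\ell$ over any interval containing $s$ is at most $F_L(s)/s$. So $\lambda_i(s)\le\zeta F_L(s')/s'$, and hence $\ell(s')\ge\kappa'\lambda_i(s)$. Combining (4) and (5) gives
$$w_Hh(t_0)D_H\ge w_MD_M+\frac{\kappa'w_L}{r_L}\,(r_MD_M+r_Hh_0D_H).$$
By the choice of $\kappa'$ and $t_0$, this implies $D_M\le\gamma D_H$ for some $\gamma\in[0,1)$ that does not depend on the equilibrium. Summing over intermediate signals extends the inequality to all $s<s'\le t_0$.

Fix $s'\in(t_0/2,t_0)$. For $s<s'$,
$$g^i_M(s)-g^i_M(s')\le\gamma\,g^i_H(s)\le\gamma\,g^i_M(s).$$
Monotonicity gives $g^i_M(s')\le\mathbb E_M\psi/s'$. Hence, for every $s$,
$$g^i_M(s)\le\frac{2\,\mathbb E_M\psi}{t_0(1-\gamma)}.\qquad∎$$

### A.4 Proof of Theorem 1, Part 1

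Let each sender approve if his signal exceeds $t$ and reject otherwise. Let the receiver adopt the proposal after at least $k$ approvals, treating unused messages as rejections. An approval and a rejection have likelihood ratios
$$(x^+,y^+)=\Big(\frac{1-F_L}{1-t},\frac{1-F_H}{1-t}\Big),\qquad(x^-,y^-)=\Big(\frac{F_L}{t},\frac{F_H}{t}\Big).$$
The pivotal event has likelihood ratios
$$X=(x^+)^{k-1}(x^-)^{N-k},\qquad Y=(y^+)^{k-1}(y^-)^{N-k}.$$
Both are continuous in $t$, with $X$ nonincreasing and $Y$ nondecreasing. Define
$$\Phi_N(t)=w_Hh(t)Y(t)-w_M-w_L\ell(t)X(t),\qquad t_N=\inf\{t:\Phi_N(t)>0\}.$$
If $t_N\in(0,1)$, then monotonicity and continuity give
$$w_Hh(s)Y(t_N)-w_M-w_L\ell(s)X(t_N)\ \begin{cases}\ge0&\text{for }s>t_N,\\ \le0&\text{for }s<t_N.\end{cases}\tag{11}$$
So the senders are best responding at the cutoff $t_N$. By MLRP, the receiver's incentives need checking only at $k-1$ and $k$ approvals. Below, functions without an argument are evaluated at $t_N$.

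**Condition (S).** Let $\ell_1=\inf\ell<1$, and let $k\ge1$ be the least integer with $r_L\ell_1^k\le r_M$. Since $r_M<r_L$, we have $r_L\ell_1^{k-1}>r_M$, where $0^0=1$.

As $t\to1$, $\Phi_N(t)\to\infty$. For fixed $t$, $\Phi_N(t)<0$ when $N$ is large. Hence $t_N\in(0,1)$ for large $N$, $t_N\to1$, and $y^+\to\infty$.

Averaging (11) over $s>t_N$ gives $y^+Y\ge w_M/w_H$. Since $y^-\le\exp(-(y^+-1)(1-t_N))$, it follows that
$$(N-k)(1-t_N)\le\frac{k\log y^++\log(w_H/w_M)}{y^+-1}\to0.$$
So in states $L$ and $M$ the probability of any approval vanishes, and $X\to\ell_1^{k-1}$.

Letting $s\uparrow t_N$ in (11) shows that $Y\to0$, because $h$ is unbounded. Thus $F_H(t_N)^{N-k}\to0$, so $N(1-F_H(t_N))\to\infty$. In state $H$ the proposal therefore passes with probability tending to one.

After $k-1$ approvals, the receiver's likelihood ratios $(x^-X,y^-Y)$ tend to $(\ell_1^{k-1},0)$, so she strictly prefers the status quo. After $k$ approvals, $x^+X\to\ell_1^k$ and $y^+Y\ge w_M/w_H$, so she strictly prefers the proposal.

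**Condition (R).** Take $k=N$ and put $m=w_Hh_0-w_M>0$. Now $\Phi_N(t)$ increases with $N$, is eventually positive for fixed $t$, and tends to $-\infty$ as $t\to0$. So $t_N>0$, $t_N\downarrow0$, and $x^-\to\infty$.

Letting $s\uparrow t_N$ in (11) and using $Y\ge1$ gives
$$w_L\,\ell(t_N-)\,X\ge m.\tag{12}$$
Since $\ell(t_N-)\le x^-$ and $x^+\le\exp(-(x^--1)t_N)$, it follows that
$$(N-1)\,t_N\le\frac{\log(w_Lx^-/m)}{x^--1}\to0.$$
So in states $M$ and $H$ the probability of any rejection vanishes, and $Y\to1$.

Letting $s\downarrow t_N$ in (11) shows that $X\to0$, because $\ell$ is unbounded. Hence unanimous approval has vanishing probability in $L$, and the receiver strictly prefers the proposal after it.

It remains to check that one rejection persuades her. We first show that, along a subsequence,
$$\frac{t_N\,\ell(t_N-)}{F_L(t_N)}\le\kappa+o(1).\tag{13}$$
Take $s\to0$ with $s\ell(s)/F_L(s)\to\kappa$. After moving $s$ slightly to the right if necessary, choose $N$ with $t_{N+1}<s<t_N$. For $t\in(s,t_N)$ we have $\Phi_N(t)\le0<\Phi_{N+1}(s)$. Letting $t\uparrow t_N$, at least one of the following must hold:
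$$(N-1)\log y^+(t_N)\le N\log y^+(s),\qquad (N-1)\,|\log x^+(t_N)|\le N\,|\log x^+(s)|.$$
As $t\to0$, we have $\log y^+(t)\sim(1-h_0)t$ and $|\log x^+(t)|\sim F_L(t)$. Since $F_L$ is concave, either inequality gives $F_L(t_N)/F_L(s)\to1$. Now (13) follows from
$$t_N\,\ell(t_N-)\le s\ell(s)+F_L(t_N)-F_L(s).$$

By (12) and (13), the likelihood ratios after one rejection satisfy $\liminf x^-X\ge m/(w_L\kappa)$, read as $\infty$ if $\kappa=0$, and $y^-Y\to h_0$. By (R), the receiver strictly prefers the status quo far along the subsequence. For any other population size, use the largest smaller size in the subsequence and let the remaining senders babble. ∎

### A.5 Proof of Proposition 2

We use three facts about a sum $T$ of independent nondegenerate Bernoulli variables with mean $\mu$ and variance $\sigma^2$ (see Pitman, 1997).

- Its law is strictly log-concave.
- Its modes lie within distance $1$ of $\mu$ (Darroch, 1964).
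- The local limit theorem holds: $\sigma\,\mathbb P(T=t)$ differs from the standard normal density at $(t-\mu)/\sigma$ by at most a universal constant times $1/\sigma$.

In this proof, constants may also depend on the prior and payoffs, and $\asymp$ means equality up to constant factors.

Suppose the error tends to zero along some sequence of equilibria. Remove the senders whose vote is deterministic, as they only shift the tally. Each remaining sender approves with a probability $p_i(\rho)\in(0,1)$ that is affine in the probability $\rho$ of a good signal. Both $p_i$ and $1-p_i$ vary across states by bounded factors, so his odds of approving vary by at most a constant factor $\Gamma$.

Let $P_\theta$ and $\mu_\theta$ be the law and mean of the tally. Let $\sigma^2$ be its variance in $M$, which is comparable to its variance in the other states. Relabel the messages so that $\delta=\mu_H-\mu_L\ge0$. Then $\mu_M-\mu_L\asymp\mu_H-\mu_M\asymp\delta$.

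The error is at least $\prod_i(1-|p_i(\rho_H)-p_i(\rho_L)|)\ge e^{-C\sigma^2}$, so $\sigma\to\infty$. The local limit theorem then forces $Z:=\delta^2/\sigma^2\to\infty$.

**Step 1: Tally probabilities.** Define
$$I(t,\rho)=\sup_z\Big[zt-\sum_i\log\big(1-p_i(\rho)+p_i(\rho)e^z\big)\Big],\qquad I_\theta(t)=I(t,\rho_\theta).$$
For $t\in[\mu_L-3,\mu_H+3]$, the maximizer satisfies $|z|\le1+\log\Gamma$. So the exponentially tilted tally has variance of order $\sigma^2$, and $I_\theta''\asymp\sigma^{-2}$. Also $I_\theta(\mu_\theta)=I_\theta'(\mu_\theta)=0$. The local limit theorem for the tilted law gives, for integers $t$ in this range,
$$P_\theta(t)\asymp\mathbb P_\theta(T_{-i}=t)\asymp e^{-I_\theta(t)}/\sigma,$$
where $T_{-i}$ is the tally without sender $i$.

Let $t^*\in(\mu_L,\mu_M)$ solve $I_L(t^*)=I_M(t^*)=:I^*$. Then $t^*$ is at distance of order $\delta$ from each mean, and $I^*\asymp Z$. The function $I(t^*,\cdot)$ is convex and vanishes at a point of $(\rho_L,\rho_M)$. Hence
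$$I_H(t^*)\ge\frac{\rho_H-\rho_L}{\rho_M-\rho_L}\,I^*\ge I^*+cZ.$$
The values $I_L(\mu_M-3)$, $I_M(\mu_L+3)$ and $I_H(\mu_L+3)$ are also at least $I^*+cZ$.

**Step 2: Pivotal events.** Let $\phi(t)$ be the probability of the proposal at tally $t$. Sender $i$'s approval raises this probability in state $\theta$ by
$$\Delta_\theta=\sum_t[\phi(t+1)-\phi(t)]\,\mathbb P_\theta(T_{-i}=t).$$
Call $t$ a *switch* if $\phi(t+1)\ne\phi(t)$.

The ratio $P_\theta(t+1)/P_\theta(t)$ is homogeneous of degree one in the senders' odds. By log-concavity, it is nondecreasing in each of them. So likelihood ratios change by at most a factor $\Gamma$ between adjacent tallies. The receiver's optimality therefore implies $P_L\asymp P_M+P_H$ at both $t$ and $t+1$ whenever $t$ is a switch.

On $[\mu_L+1,\mu_M-1]$, $P_L$ strictly decreases while $P_M$ and $P_H$ increase. So $\phi$ rises monotonically on this range, and by Step 1 it goes from $0$ to $1$. A switch there satisfies $I_L(t)=\min\{I_M(t),I_H(t)\}+O(1)$. The left side increases, the minimum decreases, and both equal $I^*$ at $t^*$, so $I_L(t)=I^*+O(1)$. Thus $|t-t^*|=O(\sigma^2/\delta)$, and $I_\theta(t)=I_\theta(t^*)+O(1)$ for every $\theta$. These switches contribute to $\Delta_\theta$ a positive amount of order $e^{-I_\theta(t^*)}/\sigma$.

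At any other switch,
$$\mathbb P_\theta(T_{-i}=t)\le P_\theta(t)+P_\theta(t+1)\le Ce^{-I^*-cZ}/\sigma.$$
Here we compare with $P_M+P_H$ on the left of the range and with $P_L$ on the right. These probabilities are unimodal in $t$, and the partial sums of the increments of $\phi$ are bounded. Summation by parts over the switches therefore bounds their total contribution by $Ce^{-I^*-cZ}/\sigma$.

Consequently $\Delta_L,\Delta_M>0$ and $|\Delta_H|=o(\Delta_M)$. Sender $i$ then strictly prefers to reject after either signal, which contradicts $p_i>0$. ∎

### A.6 Proof of Theorem 3

Consider the following reference model, with a uniform prior.

| State | $U_R$ | $U_S$ | Low signal | Middle signal | High signal |
|---|---|---|---|---|---|
| $L_1$ | $-1$ | $-3$ | $5/6$ | $1/6$ | $0$ |
| $L_2$ | $-1$ | $-2$ | $5/12$ | $7/12$ | $0$ |
| $M$ | $1$ | $-1$ | $0$ | $9/10$ | $1/10$ |
| $H$ | $1$ | $1$ | $0$ | $1/2$ | $1/2$ |

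We construct the equilibria for every model close to this one. This suffices, because rows proportional to $(10,2,\epsilon^2)$, $(5,7,\epsilon)$, $(\epsilon,9,1)$ and $(\epsilon^2,1,1)$ have full support and strict MLRP for small $\epsilon>0$, and both properties are open.

**Step 1: Strategies.** Each sender sends message $1$ after the middle signal and message $0$ after the high signal. After the low signal he sends $1$ with probability $z$. Let $p_\theta$ be the resulting probability of message $1$. In the reference model, at $z=1/5$,
$$(p_{L_1},p_H,p_{L_2},p_M)=\big(\tfrac13,\tfrac12,\tfrac23,\tfrac9{10}\big).$$

As in Chen's Appendix A, we compare states by their Chernoff information $\min_\gamma\max\{KL(\gamma,p),KL(\gamma,p')\}$, where $KL$ is binary relative entropy. Let $K_1,K_2,K_3$ be its values for the three adjacent pairs in the order above, and let $\gamma_1,\gamma_2,\gamma_3$ be the minimizers.

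At the reference point, $K_1=K_2$ by symmetry. The $\chi^2$ bound at $\gamma=7/12$ and the Bhattacharyya bound give
$$K_2\le\tfrac1{32}<-\log\big(\sqrt{3/5}+\sqrt{1/30}\big)\le K_3.$$
As $z$ rises, $K_1$ strictly falls and $K_2$ strictly rises. So there are $z^-<1/5<z^+$ such that, in all nearby models:

- the ordering of the $p_\theta$ and the inequality $K_2<K_3$ hold throughout $[z^-,z^+]$;
- $K_1>K_2$ at $z^-$, and $K_1<K_2$ at $z^+$.

**Step 2: The receiver's response.** The sign of the receiver's expected payoff is that of a sum of four exponentials in the tally, which has at most three zeros. For large $N$, every best response therefore switches to the proposal, back to the status quo, and to the proposal again, at tallies $N\gamma_j+o(N)$.

Let $\Delta_\theta$ be the rise in the probability of the proposal in state $\theta$ when a sender changes his message from $0$ to $1$. Stirling's formula gives, uniformly in $z\in[z^-,z^+]$,
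$$\Delta_{L_1}=e^{-NK_1+o(N)},\qquad\Delta_{L_2}=-e^{-NK_2+o(N)},\qquad\Delta_M=e^{-NK_3+o(N)}.$$
As in (7), the receiver's optimality gives
$$\sum_\theta q_\theta U_R(\theta)\,p_\theta\,\Delta_\theta\ \ge0\ge\ \sum_\theta q_\theta U_R(\theta)(1-p_\theta)\,\Delta_\theta.\tag{14}$$
In particular, $|\Delta_H|\le C(|\Delta_{L_1}|+|\Delta_{L_2}|+|\Delta_M|)$, with $C$ uniform over nearby models.

**Step 3: Indifference after the low signal.** After signal $s$, a sender's gain from message $1$ is proportional to
$$G(s)=4\sum_\theta q_\theta U_S(\theta)\,\mathbb P(s\mid\theta)\,\Delta_\theta.$$
In the reference model, $G(\text{low})=-\frac52\Delta_{L_1}-\frac56\Delta_{L_2}$. So in nearby models, for large $N$ and every best response, $G(\text{low})>0$ at $z^-$ and $G(\text{low})<0$ at $z^+$. The receiver's best-response correspondence has a closed graph and convex values, and $G$ is linear in her strategy. Hence some $z\in(z^-,z^+)$ and some best response give $G(\text{low})=0$.

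**Step 4: The other signals.** In the reference model with $z=1/5$, consider any unit vector $\Delta$ that satisfies (14), $G(\text{low})=0$ and $\Delta_M=0$. These conditions give
$$\Delta_{L_2}=-3\Delta_{L_1},\qquad-\tfrac{10}3\Delta_{L_1}\le\Delta_H\le-\tfrac23\Delta_{L_1},$$
so $\Delta_{L_1}>0$. Therefore
$$G(\text{middle})=3\Delta_{L_1}+\tfrac12\Delta_H>0,\qquad G(\text{high})=\tfrac12\Delta_H<0.$$
By compactness of the unit sphere, these strict inequalities persist for all unit solutions of (14) and $G(\text{low})=0$ when the model is near the reference model, $z$ is near $1/5$, and $|\Delta_M|$ is small. We choose $z^\pm$ and the neighborhood accordingly. Since $\Delta_M/\|\Delta\|\to0$, the profile from Step 3 is an equilibrium for all large $N$.

The four probabilities $p_\theta$ stay bounded apart, so by the law of large numbers the tally identifies the state with probability tending to one. ∎
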